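\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}

\title[Strict Arakelov inequalities]{Pluricanonical pencils, periods and strict Arakelov inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the case of equality in the Arakelov inequality for a family of projective manifolds over a curve. We prove that a subsheaf of a pluricanonical direct image which attains the bound has rank one. The inequality for the whole direct image is therefore strict as soon as the corresponding plurigenus of the fibre is at least two. This removes the birationality hypothesis from theorems of Viehweg-Zuo and Lu-Yang-Zuo. We deduce that a semi-stable family of $m$-folds over $\mathbb P^1$ whose total space has positive Kodaira dimension has more than $2+4/m$ singular fibres. In particular, a semi-stable fibration over $\mathbb P^1$ on a surface of Kodaira dimension one has at least seven singular fibres, as Lu-Tan-Zuo expected.
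\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the Arakelov inequality for a semi-stable family $f:X\rightarrow B$ of complex projective $m$-folds over a smooth projective curve. Let $S\subset B$ be a finite set outside which $f$ is smooth, and suppose that
\[
\delta:=\deg\Omega^1_B(\log S)=2g(B)-2+\#S
\]
is positive. The inequality, in the form due to Viehweg-Zuo \cite{VZ06} (see also \cite[Section 3]{LTZ}), says that every non-zero subsheaf $\mathcal H\subset f_*\omega_{X/B}^{k}$ satisfies
\begin{align}\label{arakelov}
\mu(\mathcal H):=\frac{\deg \mathcal H}{\on{rank}\mathcal H}\leq \frac{km}{2}\,\delta.
\end{align}
The case $m=k=1$ goes back to Arakelov \cite{Arakelov} and Faltings \cite{Faltings}. Our question is which subsheaves attain the bound.

Line bundles can attain it. This happens for elliptic modular surfaces, and for $m=k=1$ and fibres of genus at least two it characterizes Teichm\"uller curves, by a theorem of M\"oller \cite{Moller}. For subsheaves of higher rank, strictness is known in several cases. Tan \cite{Tan} and Liu \cite{Liu} proved it for $f_*\omega_{X/B}$ when the fibres are curves of genus at least two. In \cite{VZ06}, Viehweg-Zuo proved it for subvariations of Hodge structure of rank greater than two in a family of curves. They extended this to higher dimensional fibres under the assumption that the $(m,0)$-part of the subvariation defines a birational map on the fibres. Answering a question of M\"oller-Viehweg-Zuo \cite{MVZ}, Lu-Yang-Zuo \cite{LYZ} proved strictness for $f_*\omega^k_{X/B}$ when the general fibre is of general type and its $k$-th pluricanonical map is birational.

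We show that no assumption on the map defined by $\mathcal H$ is needed.

\begin{theorem}[see Theorem \ref{thm-main}]\label{thm-intro-main}
Let $k\geq 1$ and let $\mathcal H\subset f_*\omega^k_{X/B}$ be a subsheaf of rank at least two. Then
\[
\mu(\mathcal H)<\frac{km}{2}\,\delta.
\]
\end{theorem}

In particular, the Arakelov inequality for $f_*\omega_{X/B}$ is strict whenever the general fibre $F$ has $p_g(F)\geq 2$, and the one for $f_*\omega^k_{X/B}$ is strict whenever $h^0(F,\omega_F^k)\geq 2$. The fibres need not be minimal or of general type. Theorem \ref{thm-main} also covers families which are not semi-stable, with $\omega_{X/B}$ replaced by its logarithmic version. It implies that a family has, up to taking powers, at most one pluricanonical line bundle which attains the bound (Corollary \ref{cor-unique}). The examples in Section \ref{sec:examples} show that neither the condition on the rank nor the constant can be improved in general.

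Our main application concerns the number $s$ of singular fibres of a non-isotrivial semi-stable family over $\mathbb P^1$. For families of curves, Beauville \cite{Beauville} proved that $s\geq 4$, and Tan \cite{Tan} proved that $s\geq 5$ in genus at least two. Tan-Tu-Zamora \cite{TTZ} proved that $s\geq 6$ if $\kappa(X)\geq 0$, and Lu-Tan-Zuo \cite{LTZ} proved that $s\geq 7$ if $\kappa(X)=2$. The case $\kappa(X)=1$ was left open in \cite{LTZ}. There it is shown that an example with $s=6$ would be a simply connected elliptic surface with $p_g=q=0$ and two multiple fibres, of multiplicities $(2,3)$ or $(2,5)$, and the authors expect that no example exists. We confirm this as the first case of the following result.

\begin{theorem}[=Theorem \ref{thm-P1}]\label{thm-intro-P1}
Let $f:X\rightarrow \mathbb P^1$ be a semi-stable family of $m$-folds with $s$ singular fibres. If $\kappa(X)\geq 1$, then
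\[
s>\frac 4m+2.
\]
In particular, $s\geq 7$ when $m=1$.
\end{theorem}

In \cite[Theorem 1.4]{LTZ}, this bound is obtained for families whose smooth fibres $F$ have semiample canonical bundle and satisfy $\kappa(X)=\kappa(F)+1$.

We now describe the proof of Theorem \ref{thm-intro-main}. After passing to a fibre power, a counterexample gives a pencil of pluricanonical forms, all of which attain the bound. The pencil fibres each $m$-fold by $(m-1)$-folds. One would like to apply (\ref{arakelov}) in dimension $m-1$ to a member of the pencil. This fails, because the member can have many singular fibres outside $S$. We use periods instead.

In Section \ref{sec:extremal}, we use the construction of Viehweg-Zuo \cite{VZ01}, \cite{VZ06} to attach a local system to a root of a form which attains the bound. This local system has $m+1$ Hodge types and extends over all of $B\setminus S$. It admits no non-zero map to the middle cohomology of a family of $(m-1)$-folds. In Section \ref{sec:pencils}, we take the fibre product of the pencil with a cyclic cover of $\mathbb P^1$ that has two branch points close to each other. The fibre product carries another root of a form which attains the bound. Some of its periods are beta integrals of the periods of the $(m-1)$-folds, and this produces a non-zero map of the forbidden kind. Section \ref{sec:higher-rank} contains the reduction to pencils, and Section \ref{sec:P1} treats families over $\mathbb P^1$.

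\begin{remark}
The integral transform in Section \ref{sec:pencils} is a form of Euler's transform, or of the middle convolution of \cite{Katz}. Periods of fibred varieties are computed from the periods of their fibres in a similar way by Doran-Malmendier \cite{DM} and Doran-Kostiuk-You \cite{DKY}. We prove the formula that we need in Proposition \ref{prop-period}.
\end{remark}

\section{Extremal line bundles}\label{sec:extremal}

The constructions in this section are those of \cite{VZ01} and \cite{VZ06}. We give the details because we need the case of equality without assuming that the auxiliary cover is semi-stable.

\subsection{Set-up}

We work over $\mathbb C$, and varieties are irreducible. Let $B$ be a smooth projective curve and let $S\subset B$ be a finite set. We write
\[
B^\circ=B\setminus S,\qquad T=\Omega_B^1(\log S)^{-1},\qquad \delta=-\deg T.
\]

\begin{definition}\label{def-family}
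Let $m\geq 1$. A \emph{family of $m$-folds over $(B,S)$} is a surjective morphism $f:X\rightarrow B$ with connected fibres, where $X$ is a smooth projective variety of dimension $m+1$, such that
\begin{itemize}
\item $f$ is smooth over $B^\circ$;
\item $\Delta:=f^{-1}(S)_{\on{red}}$ is a normal crossings divisor.
\end{itemize}
The family is \emph{semi-stable} if its fibres are reduced.
\end{definition}

The sheaf
\[
\Omega^1_{X/B}(\log \Delta)=\Omega^1_X(\log \Delta)/f^*\Omega^1_B(\log S)
\]
is locally free of rank $m$. We denote its exterior powers by $\Omega^p_{X/B}(\log\Delta)$ and put
\[
K_f:=\Omega^m_{X/B}(\log \Delta)=\omega_{X/B}(\Delta-f^*S).
\]
Thus $K_f=\omega_{X/B}$ for a semi-stable family.

\begin{definition}\label{def-root}
Let $A$ be a line bundle on $B$, let $k\geq 1$, and let $\sigma$ be a non-zero section of $(K_f\otimes f^*A^{-1})^k$. A \emph{root} of $\sigma$ consists of
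\begin{itemize}
\item a generically finite surjective morphism $q:Y\rightarrow X$ from a smooth projective variety;
\item a section $\eta$ of $q^*(K_f\otimes f^*A^{-1})$ with $\eta^k=q^*\sigma$;
\item a finite set $\Sigma\supset S$ such that $g:=f\circ q$ is smooth over $B\setminus \Sigma$ and $\Gamma:=g^{-1}(\Sigma)_{\on{red}}$ has simple normal crossings.
\end{itemize}
\end{definition}

The fibres of $g$ may be disconnected. Roots always exist. Indeed, $\sigma$ has a rational $k$-th root over a finite extension of $\mathbb C(X)$, and on a smooth projective model of this extension the root is regular because its $k$-th power is. The last condition is achieved by blowing up inside finitely many fibres.

By pulling back differential forms, we regard $\eta$ as a holomorphic $m$-form $\eta_t$ on each smooth fibre $Y_t$, with values in the line $A_t^{-1}$.

\subsection{Higgs bundles}

Given a root, let $\mathbb V=R^mg_*\mathbb C$ on $B\setminus \Sigma$. It underlies a polarizable integral variation of Hodge structure, and we fix a polarization. Set
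\[
E^j=R^jg_*\Omega^{m-j}_{Y/B}(\log \Gamma),\qquad E=\bigoplus_{j=0}^mE^j.
\]
The Higgs field $\theta:E^j\rightarrow E^{j+1}\otimes \Omega^1_B(\log \Sigma)$ is the connecting homomorphism of the sequence
\begin{align}\label{seq-Y}
0\rightarrow g^*\Omega^1_B(\log \Sigma)\otimes \Omega^{p-1}_{Y/B}(\log \Gamma)\rightarrow \Omega^p_Y(\log \Gamma)\rightarrow \Omega^p_{Y/B}(\log \Gamma)\rightarrow 0
\end{align}
with $p=m-j$. By \cite{Steenbrink}, the sheaves $E^j$ are locally free. They are the graded pieces, for the Hodge filtration, of the Deligne extension of $\mathbb V\otimes\mathcal O$ whose residues have eigenvalues in $[0,1)$.

We use the following consequence of Simpson's theory of tame harmonic bundles.

\begin{theorem}[\cite{Simpson}]\label{thm-simpson}
Let $G=\bigoplus G^j\subset E$ be a graded subsheaf with $\theta(G)\subset G\otimes\Omega^1_B(\log \Sigma)$. Then $\deg G\leq 0$. If $\deg G=0$, then the following hold.
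\begin{enumerate}
\item $G$ is a direct summand of $(E,\theta)$, and over $B\setminus\Sigma$ it is the Higgs bundle of a complex subvariation of Hodge structure $\mathbb M\subset \mathbb V$, which is a direct summand of $\mathbb V$.
\item The local monodromy of $\mathbb M$ at each $b\in \Sigma$ is unipotent. It is trivial if $\theta|_G$ has no pole at $b$.
\end{enumerate}
\end{theorem}

Let us recall how this form of the statement is obtained, since $\mathbb V$ itself need not have unipotent local monodromy. The Hodge metric gives $E$ a parabolic structure whose weights are the eigenvalues of the residues. In particular, the weights are non-negative. Hence $\deg G$ is at most the parabolic degree of the saturation of $G$. By the Chern-Weil formula of \cite[Section 6]{Simpson}, this parabolic degree is a negative multiple of
\[
\|\bar\partial\pi\|^2_{L^2}+\|[\theta,\pi]\|^2_{L^2},
\]
where $\pi$ is the orthogonal projection onto the saturation. If $\deg G=0$, then $G$ is saturated, all its weights vanish, and $\pi$ is flat. The image of $\pi$ is $\mathbb M$. The vanishing of the weights says that its local monodromy is unipotent. Finally, the logarithm of the local monodromy has the same Jordan type as the residue of the Higgs field, by the comparison of local data in \cite{Simpson}.

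\subsection{The local system attached to a root}

\begin{proposition}\label{prop-extremal}
Let $f$ be a family of $m$-folds over $(B,S)$ with $\delta\geq 0$, and let $\sigma$ be a non-zero section of $(K_f\otimes f^*A^{-1})^k$. Then
\[
\deg A\leq \frac m2\,\delta.
\]
Suppose that $\delta>0$ and that equality holds. Then, for every root of $\sigma$, the variation $\mathbb V$ has a direct summand $\mathbb M$ with the following properties.
\begin{enumerate}
\item The Hodge bundles $\mathbb M^{m-j,j}$, $0\leq j\leq m$, have rank one, and the Higgs field is an isomorphism between consecutive ones at every point of $B\setminus\Sigma$.
\item For every $t\in B\setminus \Sigma$, the class $[\eta_t]$ lies in $\mathbb M_t\otimes A_t^{-1}$.
\item $\mathbb M$ extends to a local system on $B^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=K_f^{-1}\otimes f^*A$ and
\[
F^j=R^jf_*\left(\Omega^{m-j}_{X/B}(\log \Delta)\otimes N\right).
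\]
Note that $F^0=A$. We tensor the exact sequence of vector bundles
\begin{align}\label{seq-X}
0\rightarrow f^*\Omega^1_B(\log S)\otimes \Omega^{p-1}_{X/B}(\log \Delta)\rightarrow \Omega^p_X(\log \Delta)\rightarrow \Omega^p_{X/B}(\log \Delta)\rightarrow 0
\end{align}
with $N$. The connecting homomorphisms are maps
\[
\tau:F^j\rightarrow F^{j+1}\otimes \Omega^1_B(\log S).
\]

The section $\eta$ is a map $q^*N\rightarrow \mathcal O_Y$. Since $q^{-1}(\Delta)\subset\Gamma$, logarithmic forms on $X$ pull back to logarithmic forms on $Y$. Together, these give a morphism from the pullback of (\ref{seq-X})$\,\otimes\, N$ to (\ref{seq-Y}). We obtain maps $\rho^j:F^j\rightarrow E^j$ such that
\begin{align}\label{commute}
\theta\circ \rho^j=(\rho^{j+1}\otimes\iota)\circ\tau,
\end{align}
where $\iota$ is the inclusion of $\Omega^1_B(\log S)$ in $\Omega^1_B(\log \Sigma)$. The map $\rho^0:A\rightarrow E^0$ is given by the forms $\eta_t$. It is non-zero because $q$ is generically \'etale.

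Let $\alpha_j$ be the composite
\[
A\otimes T^j\xrightarrow{\ \tau^j\ }F^j\xrightarrow{\ \rho^j\ }E^j
\]
and let $G^j$ be its image. Since $E^j$ is locally free, $\alpha_j$ is either zero or injective. By (\ref{commute}), there is an integer $0\leq \ell\leq m$ such that $\alpha_j\neq 0$ exactly for $j\leq\ell$. Moreover, $\theta(G^\ell)=0$, and for $j<\ell$ the Higgs field restricts to an isomorphism
\begin{align}\label{iso-G}
\theta:G^j\xrightarrow{\ \sim\ } G^{j+1}\otimes \Omega^1_B(\log S).
\end{align}
Theorem \ref{thm-simpson} applies to $G=\bigoplus G^j$ and gives
\[
0\geq \deg G=\sum_{j=0}^\ell(\deg A-j\delta)=(\ell+1)\left(\deg A-\frac \ell2\,\delta\right).
\]
This proves the inequality.

If $\delta>0$ and $\deg A=m\delta/2$, then $\ell=m$ and $\deg G=0$. Let $\mathbb M$ be the summand provided by Theorem \ref{thm-simpson}. Property (1) follows from (\ref{iso-G}), and (2) holds because $G^0$ is the image of $\rho^0$. By (\ref{iso-G}) again, $\theta|_G$ has no pole at the points of $\Sigma\setminus S$. The local monodromy of $\mathbb M$ at these points is therefore trivial, which is (3).
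\end{proof}

The next lemma says that $\mathbb M$ does not occur in the middle cohomology of a family of $(m-1)$-folds.

\begin{lemma}\label{lem-no-maps}
Let $\mathbb M$ be as in Proposition \ref{prop-extremal}. Let $U\subset B\setminus \Sigma$ be a non-empty Zariski open set, let $Z\rightarrow U$ be a smooth projective morphism of relative dimension $m-1$, and let $\mathbb H$ be the local system with fibres $H^{m-1}(Z_t,\mathbb C)$. Then every morphism of local systems $u:\mathbb M|_U\rightarrow \mathbb H$ is zero.
\end{lemma}

\begin{proof}
The composite of $u$ with the projection $\mathbb V\rightarrow\mathbb M$ is a flat section of $\mathcal Hom(\mathbb V,\mathbb H)$ over $U$. Its Hodge components are flat, by the theorem of the fixed part \cite[Theorem 7.22]{Schmid}. So we may assume that there is an integer $a$ such that
\[
u(\mathbb M^{m-j,j})\subset \mathbb H^{m-1-j+a,\,j-a}\quad\text{for all } j.
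\]
The kernel of $u$ is then a flat subbundle which is a sum of some of the lines $\mathbb M^{m-j,j}$. It is preserved by each graded component of the flat connection, in particular by the Higgs field and by its adjoint. By Proposition \ref{prop-extremal}(1), the kernel is either zero or all of $\mathbb M$. It is not zero, because $\mathbb M$ has $m+1$ non-zero Hodge bundles and $\mathbb H$ has at most $m$.
\end{proof}

\section{Pluricanonical pencils}\label{sec:pencils}

In this section, we show that a form which attains the bound of Proposition \ref{prop-extremal} cannot move in a pencil on the general fibre.

\subsection{Set-up}\label{sec:pencil-setup}

Let $f$ be a family of $m$-folds over $(B,S)$ and let $A$ be a line bundle on $B$. Suppose that
\[
\sigma_0,\sigma_1\in H^0\left(X,(K_f\otimes f^*A^{-1})^k\right)
\]
are linearly independent on the general fibre of $f$. We choose a generically finite surjective morphism $p:W\rightarrow X$ from a smooth projective variety such that
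\begin{itemize}
\item $p^*\sigma_0=\xi^k$ for a section $\xi$ of $p^*(K_f\otimes f^*A^{-1})$;
\item the function $z:=p^*(\sigma_1/\sigma_0)$ is a morphism $W\rightarrow \mathbb P^1$.
\end{itemize}
The general fibre of $f$ is irreducible and $\sigma_1/\sigma_0$ is not constant on it. Hence
\[
h:=(f\circ p,z):W\rightarrow B\times \mathbb P^1
\]
is surjective. Let $\mathcal U\subset B^\circ\times \mathbb A^1$ be a non-empty Zariski open set over which $h$ is smooth. The fibres $W_{t,z}$ over $\mathcal U$ are projective manifolds of dimension $m-1$, possibly disconnected.

On $h^{-1}(\mathcal U)$, we regard $\xi$ as an $m$-form relative to $B$ and write
\begin{align}\label{def-varpi}
\xi=dz\wedge \varpi.
\end{align}
Here $\varpi$ is a holomorphic family of holomorphic $(m-1)$-forms $\varpi_{t,z}$ on $W_{t,z}$, with values in $A_t^{-1}$. It is not identically zero. A non-zero holomorphic form on a projective manifold has non-zero cohomology class. Therefore, after replacing $\sigma_1$ by $\sigma_1-z_0\sigma_0$ for a suitable constant $z_0$, we may assume that there is a point $(t_0,0)\in \mathcal U$ with
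\begin{align}\label{nonzero}
[\varpi_{t_0,0}]\neq 0.
\end{align}

Let
\[
B_0=\{t\in B^\circ\mid (t,0)\in \mathcal U\},
\]
and let $\mathbb H$ be the local system on $B_0$ with fibres $H^{m-1}(W_{t,0},\mathbb C)$. We remove from $B$ small disjoint closed discs around the points of $B\setminus B_0$, none of which contains $t_0$, and we call the resulting open set $B_1$. Its closure is a compact subset of $B_0$. So there is an open disc $D\subset \mathbb C$ centred at $0$ with $B_1\times D\subset \mathcal U$.

Since $D$ is contractible, there is an isomorphism of $C^\infty$ fibre bundles
\begin{align}\label{trivialization}
h^{-1}(B_1\times D)\cong h^{-1}(B_1\times\{0\})\times D
\end{align}
over $B_1\times D$ which is the identity over $z=0$. It identifies $H^{m-1}(W_{t,z},\mathbb C)$ with $\mathbb H_t$. In this way, the classes of the forms $\varpi_{t,z}$ define a holomorphic section
\[
\psi(t,z):=[\varpi_{t,z}]\in \mathbb H_t\otimes A_t^{-1},\qquad (t,z)\in B_1\times D.
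\]

\subsection{Fibre products with curves}

Let $\epsilon>0$ be a real number in $D$. Let $C$ be the smooth projective model of the curve
\[
w^{2k}=z^2-\epsilon^2,
\]
viewed as a cover of the $z$-line. We consider the fibre product $W\times_{\mathbb P^1}C$. It is finite and flat over $W$. It is integral, because $z^2-\epsilon^2$ vanishes to order one along a prime divisor of $W$. The part of it which lies over $\mathcal U$ is smooth over $B\times C$, hence non-singular.

Let $Y$ be a projective resolution of $W\times_{\mathbb P^1}C$ which is an isomorphism over the non-singular locus. Let $q:Y\rightarrow X$ and $g:Y\rightarrow B$ be the induced maps. We choose a finite set $\Sigma\supset B\setminus B_0$ outside which $g$ is smooth. After further blow-ups over $\Sigma$, we may assume that $g^{-1}(\Sigma)_{\on{red}}$ has simple normal crossings.

The rational section
\[
\eta:=w\,\xi
\]
of $q^*(K_f\otimes f^*A^{-1})$ satisfies
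\begin{align}\label{eta-root}
\eta^{2k}=(z^2-\epsilon^2)\,q^*\sigma_0^2=q^*(\sigma_1^2-\epsilon^2\sigma_0^2).
\end{align}
Hence $\eta$ is regular, and $(Y,\eta,\Sigma)$ is a root of the non-zero section $\sigma_1^2-\epsilon^2\sigma_0^2$ of $(K_f\otimes f^*A^{-1})^{2k}$. Note that the line bundle $A$ has not changed.

\subsection{Periods}

Let $\mathbb V=R^mg_*\mathbb C$ on $B\setminus \Sigma$ as before, and let $B_2=B_1\setminus \Sigma$.

\begin{proposition}\label{prop-period}
There is a morphism of local systems $I:\mathbb V|_{B_2}\rightarrow \mathbb H|_{B_2}$ such that, for all $t\in B_2$,
\begin{align}\label{period-formula}
I([\eta_t])=2i\sin\left(\frac{\pi}{2k}\right)\epsilon^{1+\frac 1k}\int_{-1}^1(1-x^2)^{\frac 1{2k}}\,\psi(t,\epsilon x)\,dx.
\end{align}
\end{proposition}

\begin{proof}
Let $C_D\subset C$ be the preimage of $D$, and let $W_0=h^{-1}(B_2\times \{0\})$. The part of $Y$ which lies over $B_2\times D$ is $h^{-1}(B_2\times D)\times_DC_D$. By (\ref{trivialization}), it is diffeomorphic to $W_0\times C_D$ over $B_2\times C_D$.

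We define a loop $c:S^1\rightarrow C_D$ as follows. First $z$ runs along the real axis from $-\epsilon$ to $\epsilon$, with
\[
w=e^{\pi i/2k}(\epsilon^2-z^2)^{1/2k}.
\]
Then $z$ runs back from $\epsilon$ to $-\epsilon$, with
\[
w=e^{-\pi i/2k}(\epsilon^2-z^2)^{1/2k}.
\]
The two arcs have the same end points, because $w=0$ there. Using $w$ as a local coordinate near these points, we see that the loop is piecewise smooth.

We obtain a map $W_0\times S^1\rightarrow Y$ over $B_2$. Let $I$ be the pullback along this map, followed by integration over $S^1$. It is induced by a continuous map of fibre bundles over $B_2$, so it is a morphism of local systems.

By (\ref{def-varpi}), we have $\eta_t=w\,dz\wedge\varpi$ over $D$. Let $\gamma$ be an $(m-1)$-cycle in $W_{t,0}$, and let $\gamma_z$ be the corresponding cycle in $W_{t,z}$. Fubini's theorem gives
\begin{align*}
\int_{c\times \gamma}\eta_t&=\oint_c w\left(\int_{\gamma_z}\varpi_{t,z}\right)dz\\
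&=\left(e^{\pi i/2k}-e^{-\pi i/2k}\right)\int_{-\epsilon}^{\epsilon}(\epsilon^2-z^2)^{\frac 1{2k}}\,\langle \psi(t,z),\gamma\rangle\,dz.
\end{align*}
The substitution $z=\epsilon x$ gives (\ref{period-formula}).
\end{proof}

\begin{theorem}\label{thm-pencil}
Let $f$ be a family of $m$-folds over $(B,S)$ with $\delta>0$. Suppose that $(K_f\otimes f^*A^{-1})^k$ has two sections which are linearly independent on the general fibre of $f$. Then
\[
\deg A<\frac m2\,\delta.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop-extremal}, we only have to exclude $\deg A=m\delta/2$. Suppose that this equality holds, and use the notation above. The objects $B_1$, $D$, $\mathbb H$ and $\psi$ of Section \ref{sec:pencil-setup} do not depend on $\epsilon$. Consider the holomorphic section
\[
\Psi_\epsilon(t)=\int_{-1}^1(1-x^2)^{\frac 1{2k}}\,\psi(t,\epsilon x)\,dx
\]
of $\mathbb H\otimes A^{-1}$ over $B_1$. We have
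\[
\lim_{\epsilon\rightarrow 0}\Psi_\epsilon(t_0)=\left(\int_{-1}^1(1-x^2)^{\frac 1{2k}}dx\right)\psi(t_0,0),
\]
which is non-zero by (\ref{nonzero}). We fix $\epsilon$ so small that $\Psi_\epsilon(t_0)\neq 0$, and we form the root $(Y,\eta,\Sigma)$ of (\ref{eta-root}) for this value of $\epsilon$. Since $B_2$ is dense in $B_1$, the section $\Psi_\epsilon$ does not vanish identically on $B_2$.

Let $\mathbb M\subset \mathbb V$ be the summand which Proposition \ref{prop-extremal} attaches to this root. It contains the classes $[\eta_t]$. By Proposition \ref{prop-period}, the restriction of $I$ is a non-zero morphism
\[
u:\mathbb M|_{B_2}\rightarrow \mathbb H|_{B_2}.
\]
Both local systems extend to $B_0$. For $\mathbb H$ this holds by definition, and for $\mathbb M$ it is Proposition \ref{prop-extremal}(3). The homomorphisms
\[
\pi_1(B_2)\rightarrow \pi_1(B_1)\rightarrow \pi_1(B_0)
\]
are surjective. Hence $u$ extends to a non-zero morphism of local systems on $B_0$. Its restriction to the Zariski open set $B\setminus \Sigma\subset B_0$ contradicts Lemma \ref{lem-no-maps}.
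\end{proof}

\begin{remark}
The morphism $I$ is purely topological, and it is only defined over $B_2$. Each disc of $B\setminus B_1$ may contain several points of $\Sigma$, coming from the singular fibres of $h$ over $z=\pm\epsilon$. So $I$ need not extend to any Zariski open set. The Arakelov equality is what makes $\mathbb M$ unramified at these points and allows us to extend $I|_{\mathbb M}$.
\end{remark}

\section{Subsheaves of higher rank}\label{sec:higher-rank}

\subsection{Fibre powers}

A vector bundle on $B$ need not contain a line bundle of the same slope. We therefore use Viehweg's fibre product trick \cite{Viehweg} to reduce to Theorem \ref{thm-pencil}.

Let $f$ be a family of $m$-folds over $(B,S)$ and let $n\geq 1$. The $n$-fold fibre product of $f$ is smooth over $B^\circ$, with connected fibres. We take the closure of this part in $X\times_B\cdots\times_BX$ and choose a log resolution which is an isomorphism over $B^\circ$. This gives a family of $nm$-folds
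\[
f_n:X_n\rightarrow B
\]
over the same pair $(B,S)$, together with projections $\on{pr}_i:X_n\rightarrow X$.

\begin{lemma}\label{lem-power}
For every $k\geq 1$, there is an injective map
\[
(f_*K_f^k)^{\otimes n}\rightarrow f_{n*}K_{f_n}^k.
\]
\end{lemma}

\begin{proof}
Pullback and exterior product of relative logarithmic forms define a map
\[
\bigotimes_{i=1}^n\on{pr}_i^*K_f\rightarrow K_{f_n},
\]
which is an isomorphism over $B^\circ$. Its $k$-th power induces the required map. By the K\"unneth formula, the induced map is an isomorphism at the generic point of $B$. Its source is locally free, so it is injective.
\end{proof}

\subsection{The strict inequality}

\begin{theorem}\label{thm-main}
Let $f$ be a family of $m$-folds over $(B,S)$, let $k\geq 1$, and let $\mathcal H\subset f_*K_f^k$ be a coherent subsheaf of rank $r$.
\begin{enumerate}
\item If $r=1$ and $\delta\geq 0$, then $\deg\mathcal H\leq km\delta/2$.
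\item If $r\geq 2$ and $\delta>0$, then $\mu(\mathcal H)<km\delta/2$.
\end{enumerate}
\end{theorem}

Part (1) is the inequality of Viehweg-Zuo. We include its proof because we use it below without any assumption on the fibres.

\begin{proof}
Suppose that $r=1$. By Lemma \ref{lem-power} with $n=k$, the line bundle $(K_{f_k}\otimes f_k^*\mathcal H^{-1})^k$ has a non-zero section. Since $f_k$ is a family of $km$-folds, (1) follows from Proposition \ref{prop-extremal}.

Now suppose that $r\geq 2$, $\delta>0$ and $\mu(\mathcal H)\geq km\delta/2$. Antisymmetrization gives a map $\det \mathcal H\rightarrow \mathcal H^{\otimes r}$. Let
\[
\beta_0:(\det \mathcal H)^{2}\rightarrow \mathcal H^{\otimes 2r}
\]
be its tensor square. Let $\beta_1$ be the composite of $\beta_0$ with the exchange of the $r$-th and $(r+1)$-st factors.

These two maps are linearly independent over $\mathbb C(B)$. To see this, we expand them in a basis $e_1,\ldots,e_r$ of the generic fibre of $\mathcal H$. Every monomial of $\beta_0$ has different basis vectors in positions $1$ and $r$, as $r\geq 2$. On the other hand, $\beta_1$ contains a monomial with $e_1$ in both positions.

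By assumption,
\[
\deg(\det \mathcal H)^2=2r\mu(\mathcal H)\geq k\cdot rm\delta.
\]
We choose an invertible subsheaf $L\subset (\det \mathcal H)^2$ of degree exactly $k\cdot rm\delta$. Since $\on{Pic}^0(B)$ is divisible, we have $L\cong A^k$ for a line bundle $A$ of degree $rm\delta$. By Lemma \ref{lem-power} with $n=2r$, the restrictions of $\beta_0$ and $\beta_1$ to $L$ give two sections of
\[
(K_{f_{2r}}\otimes f_{2r}^*A^{-1})^k
\]
which are linearly independent on the general fibre. The fibres of $f_{2r}$ have dimension $2rm$, so Theorem \ref{thm-pencil} gives $\deg A<rm\delta$. This contradiction proves (2).
\end{proof}

The first consequence is an analogue, in every dimension, of the uniqueness of the quadratic differential which generates a Teichm\"uller curve.

\begin{corollary}\label{cor-unique}
Suppose that $\delta>0$. For $i=1,2$, let $L_i\subset f_*K_f^{k_i}$ be an invertible subsheaf of degree $k_im\delta/2$. Then $L_1^{k_2}$ and $L_2^{k_1}$ have the same image in $f_*K_f^{k_1k_2}$.
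\end{corollary}

\begin{proof}
Both images are invertible sheaves of degree $k_1k_2m\delta/2$. By Theorem \ref{thm-main}(2), their sum is not direct, so it is an invertible sheaf. By Theorem \ref{thm-main}(1), the sum has the same degree as each of them. Hence it is equal to both.
\end{proof}

The second consequence extends the theorem of \cite{VZ06} on families of curves to all dimensions.

\begin{corollary}\label{cor-VHS}
Let $f$ be a semi-stable family of $m$-folds over $(B,S)$ with $\delta>0$. Let $\mathbb W\subset R^mf_*\mathbb C|_{B^\circ}$ be a non-zero complex subvariation of Hodge structure, with logarithmic Higgs bundle $\bigoplus \mathcal W^{m-j,j}$. Suppose that
\[
\theta:\mathcal W^{m-j,j}\rightarrow \mathcal W^{m-j-1,j+1}\otimes \Omega^1_B(\log S)
\]
is an isomorphism for $0\leq j<m$. Then $\mathbb W$ has rank $m+1$.
\end{corollary}

\begin{proof}
The local monodromy is unipotent, so the Higgs bundle has degree zero. As $\mathcal W^{m-j,j}\cong \mathcal W^{m,0}\otimes T^j$, this gives $\mu(\mathcal W^{m,0})=m\delta/2$. By Theorem \ref{thm-main}, the subsheaf $\mathcal W^{m,0}\subset f_*\omega_{X/B}$ has rank one.
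\end{proof}

\subsection{Examples}\label{sec:examples}

Let $f$ be the Hesse pencil of plane cubics. It is semi-stable with four singular fibres, so $\delta=2$, and $K_f=f^*\mathcal O_{\mathbb P^1}(1)$. By Lemma \ref{lem-power}, the sheaf $f_{m*}K_{f_m}^k$ contains $\mathcal O_{\mathbb P^1}(km)$. Thus equality occurs in Theorem \ref{thm-main}(1) for all $k$ and $m$.

Next, consider the semi-stable family over a finite cover of a Teichm\"uller curve, generated by a differential with a single zero on a hyperelliptic curve of genus $g\geq 2$. By \cite{YZ}, the Hodge bundle has a filtration whose successive quotients are line bundles of degrees
\[
\frac{2g+1-2j}{2g-1}\cdot\frac{\delta}{2},\qquad j=1,\ldots,g.
\]
The second step of this filtration has rank two and slope $\left(1-\frac{1}{2g-1}\right)\frac\delta2$. Hence, already for $k=m=1$, the constant in Theorem \ref{thm-main}(2) cannot be replaced by a smaller one which is independent of the family.

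Finally, a constant family of curves of genus two over an elliptic curve shows that the hypothesis $\delta>0$ is needed.

\section{Families over the projective line}\label{sec:P1}

Let $f:X\rightarrow \mathbb P^1$ be a semi-stable family. Then
\[
\omega_X=K_f\otimes f^*\mathcal O_{\mathbb P^1}(-2).
\]
As in \cite{LTZ}, we regard a section of $\omega_X^k$ as a map $\mathcal O_{\mathbb P^1}(2k)\rightarrow f_*K_f^k$.

\begin{theorem}\label{thm-P1}
Let $f:X\rightarrow \mathbb P^1$ be a semi-stable family of $m$-folds with $s$ singular fibres. If $\kappa(X)\geq 1$, then
\[
s>\frac 4m+2.
\]
In particular, $s\geq 7$ when $m=1$.
\end{theorem}

\begin{proof}
Choose a set $S$ of $\max\{s,2\}$ points which contains the critical values of $f$, so that $\delta\geq 0$. Choose $k$ with $h^0(X,\omega_X^k)\geq 2$. A single non-zero section gives $2k\leq km\delta/2$, by Theorem \ref{thm-main}(1). Hence $\delta>0$, and so $\delta=s-2$.

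Two linearly independent sections give a map
\[
\mathcal O_{\mathbb P^1}(2k)^{\oplus 2}\rightarrow f_*K_f^k.
\]
Let $\mathcal H$ be its image. If $\mathcal H$ has rank two, then $\mu(\mathcal H)=2k$, and Theorem \ref{thm-main}(2) gives $2k<km\delta/2$. If $\mathcal H$ has rank one, then $\mathcal H(-2k)$ is a line bundle with two linearly independent sections. In this case, Theorem \ref{thm-main}(1) gives
\[
2k<\deg \mathcal H\leq km\delta/2.
\]
In both cases, $m(s-2)>4$.
\end{proof}

For $m=1,2,3,4$, the theorem gives $s\geq 7,5,4,4$ respectively. The assumption on the Kodaira dimension cannot be weakened to $\kappa(X)\geq 0$: the elliptic modular surface of level four is a $K3$ surface with six singular fibres, all of type $\mathrm I_4$.

In particular, the elliptic surfaces described in \cite[Theorem 1.3]{LTZ} carry no semi-stable fibration over $\mathbb P^1$ with six singular fibres. By \cite[Theorem 1.2]{LTZ}, a non-trivial semi-stable fibration of genus at least two over $\mathbb P^1$ with $s=6$ and $\kappa(X)=0$ comes from a Teichm\"uller curve, after a finite \'etale cover of $X$. Together with Theorem \ref{thm-P1}, this gives the following description of the boundary case of the bound of \cite{TTZ}.

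\begin{corollary}
Let $f:X\rightarrow \mathbb P^1$ be a relatively minimal semi-stable fibration of curves of genus at least two with exactly six singular fibres, and suppose that $\kappa(X)\geq 0$. Then $\kappa(X)=0$ and, after a finite \'etale cover of $X$, the fibration comes from a Teichm\"uller curve.
\end{corollary}

\end{document}
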